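\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2em}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Npl}{N_{\rm plain}}
\newcommand{\Nre}{N_{\rm rest}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hubs and droplets in scale-free geometric graphs]{Hubs and droplets: upper tails of subgraph counts\\ in scale-free geometric graphs}
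\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the upper tail of the number of copies of an arbitrary connected graph $H$ in scale-free geometric random graphs, among them continuum scale-free percolation, heavy-tailed Boolean models and the age-dependent random connection model. When the typical count is linear in the volume $n$, an excess of $\rho n$ copies is created by the cheaper of two condensates. The first consists of hubs with weights of order $n$. The second, a droplet, is a bounded set of vertices around which the pieces of $H$ combine multiplicatively. We identify the decay exponent for every $H$, and the leading constant whenever hubs are cheaper. For triangles and all other cliques they always are, and for every other graph droplets take over at a finite value of $\rho$. In Boolean models we obtain exact asymptotics in both phases for all $H$, and the droplet exponent is a variant of the toughness of $H$. We also find the rate of all polynomially large deviations, without assuming linear growth.
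\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}

In a system with heavy tails, a rare event is usually realised by a drastic change in a few components. Van der Hofstad, van der Hoorn, Kerriou, Maitra and M\"orters \cite{HHKMM} established such a condensation effect for scale-free geometric random graphs. They showed that, for non-integer $\rho$, a graph of volume $n$ and degree exponent $\beta$ has $\rho n$ more edges than expected with probability asymptotic to a multiple of $n^{-\lceil\rho\rceil(\beta-2)}$. The additional edges belong to $\lceil\rho\rceil$ \emph{hubs}, which are vertices with degree of order $n$.

The edge count sees little of the geometry, and a similar result holds in non-spatial graphs \cite{SZ1}. Space is built into these models in order to create triangles and other short cycles. Moreover, the upper tail of subgraph counts is the classical test of a large deviation theory for random graphs, see \cite{JOR,HMS} for the Erd\H{o}s--R\'enyi case. In this paper we treat this problem for every connected graph $H$.

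Two mechanisms compete. A hub can complete a positive proportion of the copies of $H-v$ in the whole graph. This gives a bounded multiple of $n$ new copies, so more hubs are needed as the excess grows. Now suppose that removing a set $S$ of vertices splits $H$ into $\omega\ge2$ pieces. Then $|S|$ nearby vertices of weight $w$ create about $w^\omega$ copies, because the pieces can be chosen independently, and weights of order $n^{1/\omega}$ suffice for any linear excess. We call a condensate that is not made of hubs alone a \emph{droplet}. We show that the cheaper mechanism always determines the tail, and that the two can exchange roles as the excess grows.

The closest earlier results on subgraph tails concern non-spatial scale-free graphs. Stegehuis and Zwart \cite{SZ2} treated triangles. Michielan, Stegehuis and Zwart \cite{MSZ} treated cliques and, for a class of further subgraphs, polynomial deviations of the conditional mean given the weights. In spatial scale-free graphs, upper tails are known for edges \cite{KM,HHKMM} and for the giant component \cite{JKM}. Chatterjee and Harel \cite{CH} treated edges in random geometric graphs without weights. The typical behaviour of subgraph counts in spatial scale-free graphs is studied in \cite{MS,MSW,HO}. To our knowledge, the upper tail in these models was not known for any connected graph with more than one edge.

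We borrow three ideas. The description of a copy by the exponents of its weights and distances, and the resulting first moment formula, are due to Michielan, Stegehuis and Walter \cite{MSW} for the product kernel. Comparing high moments with the cost of planting a subgraph goes back to Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}. Our analysis of the hubs follows the fewest-big-jumps scheme of \cite{KM,HHKMM}. Apart from standard facts such as the multivariate Mecke formula \cite[Theorem~4.4]{LP}, the proofs are self-contained.
\medskip

\textbf{Outline.} Section~\ref{sec:model} introduces the models and Section~\ref{sec:results} states the results. Section~\ref{sec:overview} derives the first four theorems from six propositions. Section~\ref{sec:types} contains the basic estimates and proves the fifth theorem. The propositions are proved in Sections~\ref{sec:var} to~\ref{sec:drop}.
\medskip

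\textbf{Notation.} We abbreviate $b=\beta-2$ and $L=\log n$, and write $(k)_j=k(k-1)\cdots(k-j+1)$. The constants $c,C>0$ may change from line to line and never depend on $n$, which is always taken large. A sequence is \emph{negligible} if it is $o(n^{-r})$ for every $r$.

\subsection{Geometric random graph models}\label{sec:model}

Let $\T_n^d$ be the $d$-dimensional torus of volume $n$, with Euclidean torus metric $d_n$, and fix $\beta>2$. The vertices of $G_n$ are the points $\xi=(x,w)$ of a Poisson process on $\T^d_n\times[1,\infty)$ with intensity
\[\nu(d\xi)=dx\,(\beta-1)w^{-\beta}\,dw .\]
We call $x$ the position and $w$ the weight. Given the vertices, each pair is joined independently with probability
\[p(\xi,\xi')=\varphi\Big(\frac{d_n(x,x')^d}{\kappa(w,w')}\Big).\]
This is the weight-dependent random connection model of \cite{GHMM}. The following is assumed throughout.
\medskip

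\noindent\textbf{Assumption A.} The kernel $\kappa\colon(0,\infty)^2\to(0,\infty)$ is symmetric, continuous, nondecreasing and homogeneous of degree $1+\sigma$ for some $\sigma\ge0$, and $\kappa(w,1)/w\to1$ as $w\to\infty$. The profile $\varphi\colon[0,\infty)\to[0,1]$ is nonincreasing with $\varphi(0+)=1$. Either $x^\alpha\varphi(x)$ has a limit in $(0,\infty)$ as $x\to\infty$ for some $\alpha>1$, or $\varphi$ has compact support, in which case we put $\alpha=\infty$.
\medskip

It follows that $\kappa(w,w')$ lies between two constant multiples of $(w\vee w')(w\wedge w')^\sigma$. The three examples of \cite{HHKMM} are covered, with Poisson vertex sets.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Scale-free percolation} \cite{DHH,DW} has $\kappa=ww'$ and $\varphi(x)=1-\mathrm e^{-x^{-\alpha}}$, so $\sigma=1$.
\item \textbf{Boolean models} are those with $\sigma=0$. The classical one has $\kappa=(w^{1/d}+w'^{1/d})^d$ and $\varphi=\mathbf 1_{[0,1]}$. Finite $\alpha$ gives soft Boolean models \cite{JLO}.
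\item \textbf{The age-dependent random connection model} \cite{GGLM} has $\kappa=(w\vee w')(w\wedge w')^{\beta-2}$ and $\varphi(x)=1\wedge x^{-\alpha}$, so $\sigma=b$.
\end{enumerate}

Fix a connected graph $H=(V,E)$ with $h\ge2$ vertices. For $J\subseteq V$ let $E(J)$ be the set of edges inside $J$. A \emph{$J$-copy} is a tuple $(\xi_v)_{v\in J}$ of distinct vertices of $G_n$ such that $\xi_v,\xi_{v'}$ are adjacent for all $vv'\in E(J)$. A \emph{copy} is a $V$-copy, and $N_H$ is the number of copies.

For nonempty $K\subseteq V$ consider $K$-tuples in $\R^d\times[1,\infty)$ in which the position of one fixed vertex is the origin. Give the other positions Lebesgue measure and all weights the law $(\beta-1)w^{-\beta}dw$. Let $\fm_K$ be the measure with density $\prod_{vv'\in E(K)}p(\xi_v,\xi_{v'})$ with respect to this product. Its total mass $\mu_K$ is the intensity of $K$-copies in infinite volume. It equals one if $|K|=1$ and is infinite if $K$ is disconnected. We write $\mu_H=\mu_V$. When $\mu_H<\infty$ we shall see that $N_H/n\to\mu_H$ in probability, and we study
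\[U_n(\rho)=\PP\big(N_H\ge(\mu_H+\rho)n\big),\qquad\rho>0 .\]

\subsection{Main results}\label{sec:results}

We first describe the hubs. The largest excess that $k$ hubs can produce is
\begin{equation}\label{eq:rhok}
\rho_k=\sum_{\emptyset\ne J\subsetneq V}(k)_{|J|}\,\mu_{V\setminus J},
\end{equation}
where $0\cdot\infty=0$. This sequence starts at $\rho_0=0$, increases strictly while it is finite, and tends to infinity. Suppose that $\rho_k<\infty$. For points $(z_i,y_i)\in\T^d_1\times(0,\infty)$, $i\in[k]$, and a graph $A$ on $[k]$, put
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{\emptyset\ne J\subsetneq V}\sum_{\iota}\int_{\T_1^d}dz\int d\fm_{V\setminus J}\prod_{jv\in E:\,j\in J,\,v\notin J}\varphi\Big(\frac{d_1(z,z_{\iota(j)})^d}{y_{\iota(j)}w_v^\sigma}\Big).
\end{equation}
Here $\iota$ runs over the injections $J\to[k]$ that map $E(J)$ into $A$. If $\sigma>0$ we take $A$ to be complete. If $\sigma=0$ we let it contain each pair $ij$ independently with probability $\varphi(d_1(z_i,z_j)^d/\kappa(y_i,y_j))$. For $\rho_{k-1}<\rho<\rho_k$ define
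\begin{equation}\label{eq:F}
F(\rho)=\frac1{k!}\int\PP(\Lambda>\rho)\prod_{i=1}^k(\beta-1)y_i^{-\beta}\,dy_i\,dz_i .
\end{equation}

Droplets are described by a finite-dimensional variational problem. A \emph{type} $t=(a,u)$ consists of numbers $a_v\in[0,1]$ for $v\in V$ and an ultrametric $u$ on $V$ with values in $[0,1]$. The latter means that $u$ is symmetric, $u_{vv}=0$ and $u_{vv'}\le u_{vv''}\vee u_{v''v'}$; distinct vertices may have distance zero. For $vv'\in E$ put
\[\ell_{vv'}=(a_v\vee a_{v'})+\sigma(a_v\wedge a_{v'}),\qquad q_{vv'}=\alpha\,(u_{vv'}-\ell_{vv'})_+ .\]
If $\alpha=\infty$ we require $u_{vv'}\le\ell_{vv'}$ on all edges and put $q=0$. The set $\cT$ of types carries the maximum norm. A $J$-tuple is \emph{$R$-close} to $t$ if, for all distinct $v,v'\in J$,
\begin{equation}\label{eq:close}
\big|\log(w_v\wedge n)-a_vL\big|\le R,\qquad\big|\log\big(1\vee d_n(x_v,x_{v'})^d\big)-u_{vv'}L\big|\le R ,
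\end{equation}
the first condition being imposed also when $|J|=1$.

Let $\pi_s(J)$ be the number of classes of the equivalence relation $\{u\le s\}$ that meet $J$. Define
\begin{equation}\label{eq:e}
M_t(J)=\int_0^1\pi_s(J)\,ds,\qquad e_t(J)=M_t(J)-(\beta-1)\sum_{v\in J}a_v-\sum_{vv'\in E(J)}q_{vv'} .
\end{equation}
The expected number of $J$-copies close to $t$ has order $n^{e_t(J)}$. The \emph{cost} and the \emph{gain} of $t$ are
\[I(t)=-\min_{J\subseteq V}e_t(J)\ge0,\qquad g(t)=e_t(V)+I(t).\]
The rarest part of a copy of type $t$ is present with probability about $n^{-I(t)}$, and it then extends to about $n^{g(t)}$ copies.

A type is \emph{plain} if every $a_v$ is $0$ or $1$, and $u_{vv'}=0$ whenever $a_v=a_{v'}=0$. Plain types describe the typical copies and those completed by hubs. The \emph{droplet exponent} is
\begin{equation}\label{eq:Theta}
\Theta=\inf\{I(t)\colon t\in\cT\text{ is not plain and }g(t)\ge1\},
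\end{equation}
with $\inf\emptyset=\infty$. The set $\cT$ is a finite union of compact polytopes on each of which $I$ and $g$ are affine. So $\Theta$ can be computed by finitely many linear programs.

\begin{thm}[Upper large deviations]\label{thm:main}
Let $\mu_H<\infty$ and $\rho_{k-1}<\rho<\rho_k$.
\begin{enumerate}
\item If $k(\beta-2)<\Theta$, then $\rho_k<\infty$, $0<F(\rho)<\infty$ and
\[U_n(\rho)=(F(\rho)+o(1))\,n^{-k(\beta-2)} .\]
\item If $k(\beta-2)>\Theta$, then $c\,n^{-\Theta}\le U_n(\rho)\le(\log n)^C\,n^{-\Theta}$.
\item If $k(\beta-2)=\Theta$, then $U_n(\rho)=n^{-\Theta+o(1)}$.
\end{enumerate}
Moreover, $\Theta=\infty$ if and only if $H$ is complete.
\end{thm}

\begin{remark}[Cliques]\label{rem:cliques}
By Lemma~\ref{lem:clique}, the complete graph on $h$ vertices has $\mu_H<\infty$ if and only if $(h-1)(\sigma-b)<\beta-1$. This always holds in Examples (ii) and (iii), and it means $\beta>3-2/h$ in Example (i). For $h=2$ we recover the tail asymptotics of \cite{HHKMM} for our models. For triangles, let $\mu$ be the limiting number of edges per unit volume. The probability of $\rho n$ excess unlabelled triangles is then asymptotic to $F(6\rho)\,n^{-k(\beta-2)}$ whenever
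\[(k-1)\mu+\tbinom{k-1}2<\rho<k\mu+\tbinom k2 .\]
\end{remark}

A type attaining the infimum in \eqref{eq:Theta} is \emph{optimal}. We call $H$ \emph{nondegenerate} if $\Theta<\infty$, there are finitely many optimal types, and each optimal $t$ has all $a_v<1$ and a unique set $J_t$ minimising $e_t$.

\begin{thm}[Exact asymptotics for droplets]\label{thm:sharp}
Let $\mu_H<\infty$ and let $H$ be nondegenerate. There is a nonincreasing function $D\colon(0,\infty)\to(0,\infty)$ such that, at each continuity point $\rho\in(\rho_{k-1},\rho_k)$ of $D$,
\[n^{\Theta}U_n(\rho)\longrightarrow\begin{cases}D(\rho)&\text{if }k(\beta-2)>\Theta,\\ D(\rho)+F(\rho)&\text{if }k(\beta-2)=\Theta.\end{cases}\]
\end{thm}

For Boolean models we solve the variational problem completely. Let $\omega(S)$ be the number of components of $H-S$, and call $S$ a \emph{separator} if $\omega(S)\ge2$. Put
\begin{equation}\label{eq:theta}
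\theta(S)=\frac{1+(\beta-2)|S|}{\omega(S)},\qquad\theta_H=\min_{S\text{ separator}}\theta(S),
\end{equation}
so that $\theta_H=\infty$ for complete graphs. As $\beta\to\infty$, the ratio $\theta_H/\beta$ tends to Chv\'atal's toughness \cite{Ch} of $H$. For a separator $S$, the type $t_S$ has $a=1/\omega(S)$ on $S$ and $a=0$ elsewhere. It has $u=0$ within each component of $H-S$, and $u=1/\omega(S)$ on all other pairs of distinct vertices.

Take points $(z_i,y_i)\in\R^d\times(0,\infty)$, $i\in[s]$, with $z_1=0$. Let the graph $A$ contain each pair $ij$ independently with probability $\varphi(|z_i-z_j|^d/\kappa(y_i,y_j))$, and put
\[\Gamma_s=\sum_{S}\sum_{\iota}\prod_{K}\ \mu_K\int_{\R^d}\prod_{jv\in E:\,j\in S,\,v\in K}\varphi\Big(\frac{|z-z_{\iota(j)}|^d}{y_{\iota(j)}}\Big)\,dz .\]
Here $S$ runs over the separators with $|S|=s$ and $\theta(S)=\theta_H$, $\iota$ runs over the bijections $S\to[s]$ that map $E(S)$ into $A$, and $K$ runs over the components of $H-S$. Define
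\begin{equation}\label{eq:DH}
D_H=\sum_{s\ge1}\frac1{s!}\int\PP(\Gamma_s>1)\,dz_2\cdots dz_s\prod_{i=1}^s(\beta-1)y_i^{-\beta}\,dy_i .
\end{equation}

\begin{thm}[Boolean models]\label{thm:boolean}
Let $\sigma=0$. Then $\mu_H<\infty$ if and only if $\theta_H>1$. If $1<\theta_H<\infty$, then $H$ is nondegenerate, $\Theta=\theta_H-1$ and $0<D_H<\infty$. For $\rho_{k-1}<\rho<\rho_k$,
\[U_n(\rho)=(F(\rho)+o(1))\,n^{-k(\beta-2)}+(D_H+o(1))\,\rho^{-\theta_H}\,n^{1-\theta_H},\]
where the first term is omitted if $k(\beta-2)>\theta_H-1$.
\end{thm}

\begin{remark}[Examples]
Let $\sigma=0$. A cycle of length $h\ge4$ has $\theta_H=b+1/\lfloor h/2\rfloor$. If this exceeds one, then $\Theta<b$ and every excess is caused by a droplet of $\lfloor h/2\rfloor$ vertices. If $H$ is the complete graph on five vertices minus an edge and $\beta>3$, then $b<\Theta=(3b-1)/2<2b$. An excess $\rho<\rho_1$ is then caused by one hub, and an excess $\rho>\rho_1$ by three nearby vertices with weights of order $\sqrt n$. Nondegeneracy is not confined to $\sigma=0$: Lemma~\ref{lem:tree} verifies it for all trees with $h\geq3$ and $\mu_H<\infty$ in scale-free percolation.
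\end{remark}

The next theorem describes the graph given the rare event.

\begin{thm}[The condensate]\label{thm:cond}
Let $\mu_H<\infty$ and $\rho_{k-1}<\rho<\rho_k$, and condition on $N_H\ge(\mu_H+\rho)n$. The following hold for all small $\eps>0$.
\begin{enumerate}
\item Let $k(\beta-2)<\Theta$. With probability tending to one, exactly $k$ vertices have weight above $n^{1-\eps}$. List them in random order, and divide their positions by $n^{1/d}$ and their weights by $n$. The result converges in distribution to the law with density proportional to the integrand in \eqref{eq:F}.
\item Let $k(\beta-2)>\Theta$, let $H$ be nondegenerate and $D$ continuous at $\rho$, and let $\delta>0$. With probability tending to one, no vertex has weight above $n^{1-\eps}$, and for some optimal $t$ there is a $J_t$-copy that is $\delta L$-close to $t$ and whose vertices all belong to all but at most $(\mu_H+\delta)n$ copies of $H$.
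\end{enumerate}
\end{thm}

Our last theorem holds whether or not $\mu_H$ is finite. Put $I_H(\gamma)=\min\{I(t)\colon g(t)\ge\gamma\}$, with $\min\emptyset=\infty$.

\begin{thm}[Polynomial deviations]\label{thm:poly}
At every $\gamma>0$ with $I_H(\gamma+)=I_H(\gamma)$, and hence for all but finitely many $\gamma>0$,
\[\lim_{n\to\infty}\frac{\log\PP(N_H\ge n^\gamma)}{\log n}=-I_H(\gamma).\]
\end{thm}

\section{Overview and proof strategies}\label{sec:overview}

\subsection{Upper large deviations: Strategy and proof of Theorem~\ref{thm:main}}

Fix a small $\eps>0$; how small may depend on the model, on $H$ and on $k$. From now on a \emph{hub} is a vertex with weight above $n^{1-\eps}$. A tuple is \emph{local} if all its weights, and the $d$th powers of all its distances, are at most $n^\eps$. A copy is \emph{plain} if its vertices other than hubs form a local tuple. We split
\[N_H=\Npl+\Nre\]
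into the numbers of plain and of other copies. Except in Proposition~\ref{prop:boolean}, we assume $\mu_H<\infty$ in this section.
\medskip

\noindent\textbf{Step 1. The variational problem.} We need to know that hubs stop being competitive before their yield becomes superlinear.

\begin{prop}\label{prop:var}
\begin{enumerate}
\item If $\rho_k=\infty$, then $\Theta\le kb$. The inequality is strict if $H$ is nondegenerate.
\item We have $\Theta\le\theta_H-1$, and $\Theta=\infty$ if and only if $H$ is complete.
\item If $\Theta<\infty$, then optimal types exist, and all of them have $g(t)=1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:boolean}
Let $\sigma=0$. Then $\mu_H<\infty$ if and only if $\theta_H>1$. If $1<\theta_H<\infty$, then $\Theta=\theta_H-1$, the optimal types are the $t_S$ with $\theta(S)=\theta_H$, and $H$ is nondegenerate with $J_{t_S}=S$.
\end{prop}

These are proved in Sections~\ref{sec:var} and~\ref{sec:boolean}. For the second we write $e_t$ as an integral over scales and optimise each scale separately.
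\medskip

\noindent\textbf{Step 2. Plain copies deviate only through hubs.} Given the hubs, $\Npl$ is a sum of small terms with short-range dependence. In Section~\ref{sec:hubs} this leads to the following.

\begin{prop}\label{prop:hubs}
Let $\delta>0$ and $\rho_{k-1}<\rho<\rho_k$.
\begin{enumerate}
\item The probabilities $\PP(\Npl<(\mu_H-\delta)n)$ and $\PP(\Npl>(\mu_H+\delta)n,\text{ no hub})$ are negligible.
\item $\PP(\Npl\ge(\mu_H+\rho)n)=O(n^{-kb+k(1+b)\eps})$.
\item If $\rho_k<\infty$, then $F$ is positive, finite and continuous on $(\rho_{k-1},\rho_k)$, and
\[\PP(\Npl\ge(\mu_H+\rho)n)=(F(\rho)+o(1))n^{-kb}.\]
Given this event, the conclusion of Theorem~\ref{thm:cond}(a) holds.
\end{enumerate}
\end{prop}

\noindent\textbf{Step 3. All other copies deviate at cost $\Theta$.} The upper bound comes from high moments for each type. For the lower bound we show that the gain of a type that is not plain can be increased at almost no cost. So droplets, unlike hubs, never saturate. Both bounds are proved in Section~\ref{sec:bounds}.

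\begin{prop}\label{prop:upper}
For each $\delta>0$, the probability $\PP(\Nre>\delta n)$ is at most $L^Cn^{-\Theta}$ if $\Theta<\infty$, and is negligible if $\Theta=\infty$.
\end{prop}

\begin{prop}\label{prop:lower}
If $\Theta<\infty$, then for each $B>0$ there is $c>0$ with $\PP(N_H\ge Bn)\ge c\,n^{-\Theta}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\delta>0$ we have $\rho-\delta>\rho_{k-1}$ and
\[\PP(\Npl\ge(\mu_H+\rho)n)\le U_n(\rho)\le\PP(\Npl\ge(\mu_H+\rho-\delta)n)+\PP(\Nre>\delta n).\]
If $kb<\Theta$, then $\rho_k<\infty$ by Proposition~\ref{prop:var}(a), and the last term is $o(n^{-kb})$ by Proposition~\ref{prop:upper}. Part (a) follows from Proposition~\ref{prop:hubs}(c) on letting $\delta\downarrow0$. If $kb\ge\Theta$, the lower bounds come from Proposition~\ref{prop:lower}. The upper bounds come from Propositions~\ref{prop:hubs}(b) and~\ref{prop:upper}, with $\eps$ small in (b) and $\eps\downarrow0$ in (c). The last assertion is Proposition~\ref{prop:var}(b).
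\end{proof}

\subsection{The droplet: Strategy and proofs of Theorems~\ref{thm:sharp}, \ref{thm:boolean} and~\ref{thm:cond}}

In the nondegenerate case, only copies within bounded factors of an optimal type matter. They all pass through one set of vertices, and their number concentrates given that set. Section~\ref{sec:drop} makes this precise.

\begin{prop}\label{prop:drop}
Let $H$ be nondegenerate.
\begin{enumerate}
\item There is a nonincreasing $D\colon(0,\infty)\to[0,\infty)$, not depending on $\eps$, such that $n^\Theta\PP(\Nre\ge\rho n)\to D(\rho)$ at its continuity points. If $\sigma=0$, then $D(\rho)=D_H\rho^{-\theta_H}$.
\item Let $\delta>0$. Outside an event of probability $o(n^{-\Theta})$, the inequality $\Nre>\delta n$ implies the following. There is no hub, and for some optimal $t$ there is a $J_t$-copy, $\delta L$-close to $t$, whose vertices all belong to all but at most $\delta n$ of the copies that are not plain.
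\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:boolean}]
By Propositions~\ref{prop:hubs}(a) and~\ref{prop:drop}(b), the events $\Npl>(\mu_H+\delta)n$ and $\Nre>\delta n$ occur together with probability $o(n^{-\Theta})$. Also, $\Npl<(\mu_H-\delta)n$ has negligible probability. Hence, for small $\delta$ and up to errors $o(n^{-\Theta})$, the probability $U_n(\rho)$ lies between the two values of
\[\PP(\Npl\ge(\mu_H+\rho\pm\delta)n)+\PP(\Nre\ge(\rho\pm\delta)n).\]
If $kb>\Theta$, the first term is $o(n^{-\Theta})$ by Proposition~\ref{prop:hubs}(b). If $kb=\Theta$, then $\rho_k<\infty$ by Proposition~\ref{prop:var}(a), and Proposition~\ref{prop:hubs}(c) applies. Letting $\delta\downarrow0$ through values for which $D$ is continuous at $\rho\pm\delta$ gives the limits in Theorem~\ref{thm:sharp}.

To see that $D>0$, let $m=\lfloor\Theta/b\rfloor$. Then $\rho_m<\infty$, so $\PP(\Npl\ge(\mu_H+\rho_m+1)n)=o(n^{-\Theta})$ by Proposition~\ref{prop:hubs}(b). Proposition~\ref{prop:lower} now gives $\PP(\Nre\ge\rho n)\ge cn^{-\Theta}$ for every $\rho$.

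Theorem~\ref{thm:boolean} follows from Theorems~\ref{thm:main} and~\ref{thm:sharp} and Propositions~\ref{prop:boolean} and~\ref{prop:drop}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
In (a), the event $\{\Npl\ge(\mu_H+\rho)n\}$ is contained in the conditioning event and has asymptotically the same probability. So Proposition~\ref{prop:hubs}(c) applies. In (b), take $\delta$ small. By Proposition~\ref{prop:hubs}(b), the conditioning event implies $\Nre>\delta n/2$ outside an event of probability $o(n^{-\Theta})=o(U_n(\rho))$. Now apply Propositions~\ref{prop:drop}(b) and~\ref{prop:hubs}(a) with $\delta/2$.
\end{proof}

\subsection{Discussion: What remains open}

Four cases are not settled here. We exclude the thresholds $\rho=\rho_k$, which are the analogue of the integer case discussed in \cite{HHKMM}. In the droplet phase of a degenerate $H$, we determine the probability only up to a power of $\log n$. When $\mu_H=\infty$, Theorem~\ref{thm:poly} does not resolve deviations by a constant factor. Finally, we work with Poisson vertex sets and homogeneous kernels, whereas \cite{HHKMM} also allows lattices and some non-homogeneous kernels.

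\section{Copies of a given type: Proof of Theorem~\ref{thm:poly}}\label{sec:types}

This section uses neither $\mu_H<\infty$ nor the connectedness of $H$, so it applies to all induced subgraphs of $H$. Constants may depend on $R$ but not on the type. We drop the subscript $t$ from $e_t$ and $M_t$ when it is clear.

By \eqref{eq:e}, for $v\notin J$,
\begin{equation}\label{eq:incr}
M(J\cup\{v\})-M(J)=\min_{j\in J}u_{vj},
\end{equation}
where the minimum over the empty set is $1$. Consequently, for $J\ne\emptyset$ and $\lambda\ge0$ with $\lambda t\in\cT$,
\begin{equation}\label{eq:homog}
1-e_{\lambda t}(J)=\lambda\,(1-e_t(J)).
\end{equation}
Given an ordering of $V$, let the \emph{parent} $v^-$ of a vertex $v$ other than the first be an earlier vertex nearest to $v$ with respect to $u$, and put $r_v=u_{vv^-}$. This defines a tree, and $M(V)=1+\sum_vr_v$. If $v$ is later than $v'$, then $r_v\le u_{vv'}$ and hence $u_{v^-v'}\le u_{vv'}$. By induction and the ultrametric inequality,
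\begin{equation}\label{eq:path}
\text{the largest value of $r$ on the tree path between $v$ and $v'$ equals }u_{vv'} .
\end{equation}

Let $N_t^R$ be the number of copies that are $R$-close to $t$. Let $\cN_n$ be the set of types with all coordinates in $L^{-1}\mathbb Z\cup\{1\}$. A ball of radius $j/L$ contains at most $C(1+j)^{h^2}$ points of $\cN_n$, and in particular $|\cN_n|\le CL^{h^2}$.

\begin{lem}\label{lem:first}
\begin{enumerate}
\item For $J\subseteq J'\subseteq V$ and every fixed $J$-tuple,
\[\int\mathbf 1\{(\xi_v)_{v\in J'}\text{ is $R$-close to }t\}\prod_{vv'\in E(J')\setminus E(J)}p(\xi_v,\xi_{v'})\prod_{v\in J'\setminus J}\nu(d\xi_v)\le Cn^{e_t(J')-e_t(J)}.\]
\item There is $R_0$ such that $\EE N_t^{R_0}\ge cn^{e_t(V)}$ for all $t\in\cT$, and such that almost surely every copy is $R_0$-close to some $t\in\cN_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On an $R$-close tuple every edge satisfies $p\le Cn^{-q}$. This is trivial if $\alpha=\infty$. It is also trivial if one of the two weights exceeds $n$ or the distance is below one, since then $q\le\alpha R/L$. Otherwise it follows from $\kappa\le Cn^\ell$, $d_n^d\ge cn^u$ and $\varphi(x)\le1\wedge Cx^{-\alpha}$. Now integrate over the new vertices one at a time. The weight of $v$ lies in a set of probability at most $Cn^{-(\beta-1)a_v}$. Its position lies in a set of volume at most $Cn^{r}$, where $r$ is the increment \eqref{eq:incr}.

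(b) Fix a small $\delta>0$. Consider the positions with $d_n(x_v,x_{v'})^d\le\delta n^{u_{vv'}}$ for all pairs. By \eqref{eq:path}, this holds if every $x_v$ is within distance $(\delta n^{r_v})^{1/d}/h$ of $x_{v^-}$. So these positions have volume at least $c_\delta n^{M(V)}$. Those among them for which a given pair has $d_n^d\le\delta'n^{u_{vv'}}$ have volume at most $C\delta'n^{M(V)}$, as is seen by placing this pair first. Fix $\delta'$ so small that removing them, for all pairs, leaves half of the volume. Take $w_v\in[n^{a_v},2n^{a_v}]$. The resulting tuples are $R_0$-close to $t$ for large $R_0$, and each edge has $p\ge\varphi(C\delta n^{u-\ell})\ge cn^{-q}$. The Mecke formula gives the lower bound.

Given a copy, let $\hat d_{vv'}$ be the minimum, over chains of its vertices from $x_v$ to $x_{v'}$, of the longest step. This is an ultrametric with $d_n/h\le\hat d\le d_n$. Put
\[a_v=1\wedge L^{-1}\lceil\log w_v\rceil,\qquad u_{vv'}=L^{-1}\big\lfloor\log(1\vee\hat d_{vv'}^{\,d}/C_0)\big\rfloor .\]
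For a large constant $C_0$ we have $u\le1$. If $\alpha=\infty$, then also $u\le\ell$ on edges, because $p>0$ there. So $(a,u)\in\cN_n$, and the copy is $R_0$-close to it for large $R_0$.
\end{proof}

From now on $N_t=N_t^{R_0}$.

\begin{lem}\label{lem:moments}
\begin{enumerate}
\item We have $\PP(N^R_t>0)\le Cn^{-I(t)}$, and $\EE(N^R_t)^m\le C_m\,n^{mg(t)-I(t)}$ for every integer $m\ge1$.
\item Let $t_1,\dots,t_m$ be types at mutual distances above $2R_0/L$. Suppose that they agree on a set $J$, and that $e_{t_i}(V)-e_{t_i}(J)=\gamma$ for all $i$. Then, with $c$ independent of $m$,
\[\PP(N_H\ge c\,m\,n^\gamma)\ge c\,n^{-\max_iI(t_i)} .\]
In particular, $\PP(N_H\ge cn^{g(t)})\ge cn^{-I(t)}$ for every $t\in\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $N_t^R>0$, then for each $J$ there is a $J$-copy that is $R$-close to $t$. By Lemma~\ref{lem:first}(a) this has probability at most $Cn^{e(J)}$, which proves the first bound.

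Write $(N_t^R)^m$ as a sum over $m$-tuples of copies. Group the tuples by the pattern in which their vertices coincide, and apply the Mecke formula to each of the finitely many patterns. Let $J$ be the set of vertices of the last copy that occur in earlier copies. Edges of the last copy outside $E(J)$ do not occur earlier, and we bound any new edge probabilities within $J$ by one. Integrating out the last copy then gives a factor at most $Cn^{e(V)-e(J)}\le Cn^{g(t)}$. Repeat this. The first copy gives $Cn^{e(V)}=Cn^{g(t)-I(t)}$.

(b) No copy is $R_0$-close to two of the types, so $X=\sum_iN_{t_i}\le N_H$. Write $e(J)$ for the common value and $I^*=\max_iI(t_i)$. Since $g(t_i)=e(J)+\gamma+I(t_i)$,
\[\EE X\ge cmn^{e(J)+\gamma},\qquad\PP(X>0)\le Cn^{e(J)},\qquad\EE X^2\le Cm^2n^{2e(J)+2\gamma+I^*}.\]
For small $c'$, the first two bounds give $\EE[X;X<c'mn^\gamma]\le\EE X/2$. By the Cauchy--Schwarz inequality, $\PP(X\ge c'mn^\gamma)\ge(\EE X)^2/(4\EE X^2)\ge cn^{-I^*}$. For the last claim take $m=1$ and let $J$ minimise $e_t$.
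\end{proof}

\begin{lem}\label{lem:intensity}
For nonempty $K\subseteq V$, we have $\mu_K<\infty$ if and only if $e_t(K)<1$ for every nonzero type $t$ of the graph induced on $K$.
\end{lem}

\begin{proof}
A local tuple lifts isometrically to $\R^d$. So the expected number of local $K$-copies, divided by $n$, is the $\fm_K$-measure of the local tuples, and it increases to $\mu_K$.

Suppose that $e_t(K)\ge1$ for some $t\ne0$, and take $m$ distinct values $\lambda\in(0,\eps)$. The $K$-copies $R_0$-close to the types $\lambda t$ form disjoint families of local copies. By \eqref{eq:homog} and Lemma~\ref{lem:first}(b), each family has expected size at least $cn$. Thus $\mu_K\ge cm$ for every $m$.

Otherwise, \eqref{eq:homog} and compactness give $1-e_t(K)\ge c\|t\|$ for all $t$. By Lemma~\ref{lem:first}, the expected number of $K$-copies is at most $Cn\sum_{t\in\cN_n}\mathrm e^{-cL\|t\|}\le Cn$.
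\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Lemma~\ref{lem:moments}(b), applied to types with $g(t)>\gamma$, shows that the lower limit is at least $-I_H(\gamma+)$. Conversely,
\[\PP(N_H\ge n^\gamma)\le\sum_{t\in\cN_n}\PP\big(N_t\ge n^\gamma/|\cN_n|\big).\]
Let $\delta>0$. By Lemma~\ref{lem:moments}(a) with $m$ large, the terms with $g(t)<\gamma-\delta$ have a negligible sum. Each of the others is at most $Cn^{-I_H(\gamma-\delta)}$. By compactness, $I_H(\gamma-\delta)\to I_H(\gamma)$ as $\delta\downarrow0$.

Finally, on a polytope on which $I$ and $g$ are affine, $\min\{I\colon g\ge\gamma\}$ is continuous in $\gamma$ except at $\max g$. So $I_H$ has finitely many jumps.
\end{proof}

\section{The variational problem: Proof of Proposition~\ref{prop:var}}\label{sec:var}

We begin with two observations. First, if $\rho_{|J|}<\infty$ and $J\ne V$, then
\begin{equation}\label{eq:nbr}
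\text{every $j\in J$ has a neighbour in }V\setminus J,
\end{equation}
because $H-(J\setminus\{j\})$ is connected. Second, let $S$ be a separator. Then $t_S$ is a type with $q=0$, it is not plain, and for $J\ne\emptyset$,
\begin{equation}\label{eq:tS}
e_{t_S}(J)=1+\frac{\#\{\text{components of $H-S$ meeting }J\}-b|J\cap S|-1}{\omega(S)} .
\end{equation}
In particular $e_{t_S}(V)=2-\theta(S)$. By Lemma~\ref{lem:intensity}, $\mu_H<\infty$ therefore implies $\theta(S)>1$. In that case $S$ is the unique minimiser of $e_{t_S}$, and
\begin{equation}\label{eq:tS2}
I(t_S)=\theta(S)-1,\qquad g(t_S)=1 .
\end{equation}

\begin{lem}\label{lem:dichotomy}
\begin{enumerate}
\item If $\rho_k=\infty$, then for some $j\le k$ there are infinitely many types that are not plain and have $g\ge1$ and $I=jb$.
\item If $\emptyset\ne J\subsetneq V$, $\rho_{|J|}<\infty$ and $e_t(V)-e_t(J)\ge1$, then $t$ is plain.
\end{enumerate}
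\end{lem}

\begin{proof}
(a) Choose a nonempty $J\subsetneq V$ with $|J|\le k$ such that $K=V\setminus J$ has $\mu_K=\infty$. By Lemma~\ref{lem:intensity} there is a nonzero type $t'$ on $K$ with $e_{t'}(K)\ge1$. For all small $\lambda>0$, the type $\lambda t'$ has $e(K)\ge1$, and $e(K')>0$ for every nonempty $K'\subseteq K$. Extend it by $a=1$ on $J$ and $u=1$ on all pairs meeting $J$. The extension is not plain, and $e(J'\cup K')=-b|J'|+e(K')$ for $J'\subseteq J$ and $K'\subseteq K$. So $I=b|J|$ and $g=e(K)\ge1$.

(b) With $K=V\setminus J$,
\[e(V)-e(J)=e(K)-\big(M(J)+M(K)-M(V)\big)-\sum_{jv\in E:\,j\in J,\,v\in K}q_{jv}.\]
Both subtracted terms are nonnegative. By Lemma~\ref{lem:intensity}, $e(K)\le1$, with equality only if $t$ vanishes on $K$. So $t$ vanishes on $K$ and both subtracted terms are zero. By \eqref{eq:incr}, this forces $u=1$ between $J$ and $K$. Then $a_j=\ell_{jv}\ge1$ for every edge $jv$ between $J$ and $K$, and \eqref{eq:nbr} shows that $a=1$ on $J$.
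\end{proof}

\begin{lem}\label{lem:clique}
A complete graph on $j$ vertices has finite intensity if and only if $(j-1)(\sigma-b)<\beta-1$.
\end{lem}

\begin{proof}
Keep only the edges at the vertex of smallest weight $w$, and use $\int p\,dx\le C\kappa$. Each other vertex then contributes at most $Cw^{\sigma-b}$. So the intensity is at most $C\int_1^\infty w^{-\beta+(j-1)(\sigma-b)}dw$. Conversely, the type with all $a_v=\lambda$ and all $u_{vv'}=(1+\sigma)\lambda$ has $e=1+\lambda((j-1)(\sigma-b)-(\beta-1))$, and Lemma~\ref{lem:intensity} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Part (a) follows from Lemma~\ref{lem:dichotomy}(a). For the rest, let $t$ not be plain, let $g(t)\ge1$, and let $J$ minimise $e_t$. Since $t\ne0$, Lemma~\ref{lem:intensity} gives $e_t(V)<1$. Therefore $I(t)>0$ and $\emptyset\ne J\ne V$. By Lemma~\ref{lem:dichotomy}(b),
\begin{equation}\label{eq:rhoJ}
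\rho_{|J|}=\infty .
\end{equation}

(b) The bound $\Theta\le\theta_H-1$ follows from \eqref{eq:tS2}, and a graph that is not complete has a separator. If $H$ is complete, then all $\rho_k$ are finite by Lemma~\ref{lem:clique}. So \eqref{eq:rhoJ} is impossible and $\Theta=\infty$.

(c) Take a minimising sequence for \eqref{eq:Theta}. Passing to a subsequence, we may assume that it has a common minimiser $J$ and a limit $t$. Then $I(t)=-e_t(J)=\Theta$ and $e_t(V)-e_t(J)\ge1$. If $t$ is not plain, it is optimal.

Suppose that $t$ is plain. If $J$ contained a vertex with $a=0$, then adding further vertices could not increase $e_t$, which is impossible. So $a=1$ on $J$, and $\Theta=-e_t(J)\ge b|J|$. By \eqref{eq:rhoJ} and Lemma~\ref{lem:dichotomy}(a), the infimum is attained in this case too.

Finally, let $t$ be optimal with $g(t)>1$, and put $\lambda=1/g(t)$. We have $1+I(t)>g(t)$ because $e_t(V)<1$. By \eqref{eq:homog}, $I(\lambda t)=\lambda(1+I(t))-1<I(t)$ and $g(\lambda t)=1$. The type $\lambda t$ is nonzero with all coordinates below one, so it is not plain. This contradicts optimality.
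\end{proof}

The following example is not needed for the theorems.

\begin{lem}\label{lem:tree}
Let $\sigma\le1$, and let $H$ be a tree with maximum degree $\Delta\ge2$ and $\mu_H<\infty$. Then $\Theta=(\beta-1)/\Delta-1$ and $H$ is nondegenerate.
\end{lem}

\begin{proof}
For a vertex $j$ of degree $\Delta$ we have $\theta(\{j\})=(\beta-1)/\Delta>1$. On every edge $u_{vv'}-q_{vv'}\le\ell_{vv'}\le a_v+a_{v'}$. Let $J\ne\emptyset$, and let $T\subseteq H$ be a spanning forest with exactly one vertex of $J$ in each tree. Adding vertices along the edges of $H$, respectively of $T$, and using \eqref{eq:incr}, we get
\[1-e(V)\ge(\beta-1-\Delta)\sum_{v\in V}a_v,\qquad e(V)-e(J)\le\sum_{v\in J}\deg_T(v)\,a_v .\]
Let $t\ne0$ have $g(t)\ge1$ and minimiser $J$, which is nonempty. Then $\sum_va_v\ge1/\Delta$, and so $I(t)\ge1-e(V)\ge(\beta-1)/\Delta-1$.

If $|J|\ge2$, then $T$ can be chosen to omit an edge at any given vertex of $J$. So equality forces $J=\{j\}$ with $\deg j=\Delta$, $a_j=1/\Delta$ and $a=0$ elsewhere. It also forces $u=\ell$ on all edges and $M(V)=1+\sum_Eu$. This means that $t=t_{\{j\}}$, and \eqref{eq:tS} and \eqref{eq:tS2} complete the proof.
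\end{proof}

\section{Boolean models and toughness: Proof of Proposition~\ref{prop:boolean}}\label{sec:boolean}

Let $\sigma=0$ and fix a type $t$. For a level $s\in[0,1)$ put $S=S_s=\{v\colon a_v>s\}$. Call an edge of $H-S$ \emph{long} if it joins two classes of $\{u\le s\}$. If $\alpha=\infty$, there are no long edges. Since $\ell_{vv'}=a_v\vee a_{v'}$, we have $e_t(J)=\int_0^1e^s(J)\,ds$, where
\[e^s(J)=\pi_s(J)-(1+b)|S\cap J|-\alpha\,\#\{\text{long edges in }E(J)\}.\]
Let $\omega_J(S)$ be the number of components of $H-S$ that are disjoint from $J$. We claim that
\begin{equation}\label{eq:layer}
e^s(V)-e^s(J)\le\omega_J(S)-b\,|S\setminus J| .
\end{equation}
Starting from $J$, first add the vertices of $S\setminus J$. Each changes $e^s$ by at most $1-(1+b)=-b$. Next add one vertex from each component disjoint from $J$. Each changes $e^s$ by at most $1$. Add the remaining vertices in an order in which each has an earlier neighbour in $H-S$. If such a vertex opens a new class, it also brings a long edge. So it changes $e^s$ by at most $0$, and by at most $1-\alpha<0$ if it brings a long edge. This proves \eqref{eq:layer}.

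Taking $J=\emptyset$, we obtain
\begin{equation}\label{eq:chi}
\chi_s:=1-e^s(V)\ge1+b|S|-\omega(S).
\end{equation}
Equality holds only if the classes are the single vertices of $S$ and the components of $H-S$. Call a level \emph{trivial} if $S=\emptyset$ and there is only one class.
\medskip

\noindent\textbf{Finite intensity.} If $\theta_H>1$, then \eqref{eq:chi} and its equality case give $\chi_s>0$ at every nontrivial level. Hence $e_t(V)<1$ for $t\ne0$, and $\mu_H<\infty$ by Lemma~\ref{lem:intensity}. The converse was noted after \eqref{eq:tS}. This criterion applies to every connected graph.
\medskip

\noindent\textbf{The optimal types.} Let $1<\theta:=\theta_H<\infty$. Let $t$ not be plain, let $g(t)\ge1$, and let $J$ minimise $e_t$. We first show that
\begin{equation}\label{eq:Jlarge}
b|J|>\theta-1 .
\end{equation}
Suppose not, and let $J'\subsetneq V$ satisfy $|J'|\le|J|$. If $S\subseteq V\setminus J'$ and $\omega(J'\cup S)\ge2$, then
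\[\omega(J'\cup S)\le\frac{1+b|J'|+b|S|}{\theta}\le1+\frac{b|S|}\theta .\]
So $S\ne\emptyset$, which shows that $H-J'$ is connected. Moreover $\omega(J'\cup S)<1+b|S|$, which shows that $\theta_{H-J'}>1$. By the criterion just proved, $\rho_{|J|}<\infty$. This contradicts \eqref{eq:rhoJ}.

Put $\psi_s=e^s(V)-e^s(J)$. We claim that $\chi_s\ge(\theta-1)\psi_s$ at every level. There are three cases.
\begin{itemize}
\item Suppose that $\omega(S)\ge2$. By \eqref{eq:chi} and \eqref{eq:layer}, $\chi_s\ge(\theta-1)\omega(S)\ge(\theta-1)\psi_s$. Equality requires $\theta(S)=\theta$, equality in \eqref{eq:chi}, $\omega_J(S)=\omega(S)$ and $S\subseteq J$. The last two conditions mean that $S=J$.
\item Suppose that $\omega(S)\le1$ and $\psi_s>0$. By \eqref{eq:layer}, $J\subseteq S$ and $\psi_s\le1$. So $\chi_s\ge b|J|>(\theta-1)\psi_s$ by \eqref{eq:chi} and \eqref{eq:Jlarge}.
\item Suppose that $\omega(S)\le1$ and $\psi_s\le0$. Then the claim holds because $\chi_s\ge0$, and equality requires a trivial level.
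\end{itemize}
Since $g(t)=\int_0^1\psi_s\,ds$, integration gives
\[I(t)=g(t)-1+\int_0^1\chi_s\,ds\ge g(t)-1+(\theta-1)g(t)\ge\theta-1 .\]
Equality forces $g(t)=1$. It also forces $J$ to be a separator with $\theta(J)=\theta$, and almost every nontrivial level to have $S=J$ with equality in \eqref{eq:chi}. Then $t$ is a multiple of $t_J$, and $g(t)=1$ gives $t=t_J$. Together with \eqref{eq:tS} and \eqref{eq:tS2}, this proves the proposition.\qed

\section{The hubs: Proof of Proposition~\ref{prop:hubs}}\label{sec:hubs}

Take $\eps<1/(4h)$ so small that $(k+1)(b-(1+b)\eps)>kb$. The number of hubs is Poisson with mean $n^{-b+(1+b)\eps}$, so
\begin{equation}\label{eq:hubcount}
\PP(\text{at least $m$ hubs})\le n^{-mb+m(1+b)\eps}.
\end{equation}
Let $\cF$ be generated by the hubs and the edges between them.

\begin{lem}\label{lem:conc}
Fix $m\ge0$ and $\delta>0$. On the event that there are at most $m$ hubs, the conditional probability $\PP(|\Npl-\EE[\Npl\mid\cF]|>\delta n\mid\cF)$ is bounded by a deterministic negligible sequence.
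\end{lem}

\begin{proof}
At most $m^h$ copies consist of hubs only. Divide the torus into congruent cubes with side between $n^{\eps/d}$ and $2n^{\eps/d}$. Let $Y_i$ count the plain copies whose first vertex that is not a hub lies in cube $i$. Given $\cF$, this variable depends only on the other vertices in the $3^d$ cubes around cube $i$, and on their edges to each other and to the hubs. Collections of these variables with disjoint neighbourhoods are thus conditionally independent. Also $Y_i\le(m+Z_i)^h$, where $Z_i$ is Poisson with mean at most $Cn^\eps$.

Expand the $2r$th conditional central moment of $\sum_iY_i$. A term vanishes unless each of its cubes is within a bounded number of cubes of another one. There are at most $Cn^r$ such terms, and each is at most $Cn^{2rh\eps}$. By Markov's inequality the probability is at most $Cn^{-r/2}$, and $r$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:mean}
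Let $\rho_m<\infty$. Suppose that there are exactly $m$ hubs, with positions $n^{1/d}z_i$ and weights $ny_i$, and that they span the graph $A$. Then
\[n^{-1}\EE[\Npl\mid\cF]=\mu_H+\Lambda_n+o(1),\]
with a deterministic error, where the function $\Lambda_n$ of $(z_i,y_i)_i$ and $A$ has the following properties.
\begin{enumerate}
\item $0\le\Lambda_n\le\rho_m$, and $\Lambda_n\to\Lambda$ pointwise.
\item For each $\delta>0$ there is $y_0>0$, independent of $n$, such that $\Lambda_n\le\rho_{m-1}+\delta$ whenever some $y_i\le y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Sort the plain copies by the set $J$ of vertices that are hubs. The set $J=\emptyset$ contributes $\mu_H+o(1)$, as in the proof of Lemma~\ref{lem:intensity}, and $J=V$ contributes $O(1/n)$. By the Mecke formula, the other sets contribute the expression \eqref{eq:Lambda} with two changes. The measure $\fm_{V\setminus J}$ is restricted to local tuples, and the factor of the edge $jv$ becomes
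\[\varphi\Big(\frac{d_n(n^{1/d}z+x_v,\,n^{1/d}z_{\iota(j)})^d}{\kappa(ny_{\iota(j)},w_v)}\Big).\]
Call the result $\Lambda_n$. It is at most $\rho_m$. By Assumption~A, $\kappa(ny,w)/n\to yw^\sigma$. Since $\varphi$ has countably many discontinuities, the factors converge almost everywhere. Dominated convergence gives (a).

For (b), the terms that do not use hub $i$ sum to at most $\rho_{m-1}$. If $\iota(j)=i$, use \eqref{eq:nbr} to choose a neighbour $v\notin J$ of $j$, and keep only this edge. Integrating over $z$ bounds the term by $\int(1\wedge Cy_iw_v^\sigma)\,d\fm_{V\setminus J}$. This tends to zero with $y_i$.
\end{proof}

\begin{lem}\label{lem:F}
If $\rho_k<\infty$, then $F$ is positive, finite and continuous on $(\rho_{k-1},\rho_k)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mean}, for $\rho$ in a compact subinterval the integrand in \eqref{eq:F} vanishes unless all $y_i\ge y_0$. So $F$ is finite. As all $y_i\to\infty$, the graph $A$ is complete with probability tending to one, and then $\Lambda\to\rho_k$. So $F$ is positive.

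For continuity we must show that $\PP(\Lambda=\rho)=0$ for almost all $(z_i,y_i)_i$. Fix $A$ and the $z_i$. All terms of \eqref{eq:Lambda} are nondecreasing in the $y_i$. The terms with $|J|=1$ sum to $\sum_i\lambda(y_i)$, where
\[\lambda(y)=\int_{\T^d_1}f\big(d_1(z,0)^d/y\big)\,dz,\qquad f(r)=\sum_{j\in V}\int\prod_{v\colon jv\in E}\varphi(r/w_v^\sigma)\,d\fm_{V\setminus\{j\}} .\]
The function $f$ is nonincreasing with $f(0+)=\rho_1$. Let $r_0$ be the $d$th power of the diameter of $\T_1^d$.

Suppose that $\lambda(y)=\lambda(y')$ for some $y<y'$. Then $f(r/y)=f(r/y')$ for almost all $r<r_0$. Iterating this and using monotonicity gives $f(r/y)=\rho_1$ for all $r<r_0$. Each weight has a positive density on $(1,\infty)$ under $\fm_{V\setminus\{j\}}$. Hence $\varphi(r/(yw^\sigma))=1$ for all $r<r_0$ and $w>1$. Call $y$ \emph{saturated} if it has this last property.

It follows that each ray $\{(sy_1,\dots,sy_k)\colon s>0\}$ contains at most one point at which $\Lambda=\rho$ and some coordinate is not saturated. By Fubini's theorem these points form a null set. If all $y_i$ are saturated, then $A$ is almost surely complete for almost all $(z_i)_i$; when $\sigma=0$ this uses $\kappa(y_i,y_j)\ge y_i$. In that case $\Lambda=\rho_k\ne\rho$.
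\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
The number of local copies is independent of $\cF$. It is at most $\Npl$, with equality if there is no hub. So (a) follows from Lemmas~\ref{lem:conc} and~\ref{lem:mean} with $m=0$. The same lemmas show that the event $\Npl\ge(\mu_H+\rho)n$ with fewer than $k$ hubs has negligible probability. With \eqref{eq:hubcount} this gives (b).

For (c), the probability of more than $k$ hubs is $o(n^{-kb})$. Let $\delta$ be small. By Lemmas~\ref{lem:conc} and~\ref{lem:mean}, there is $y_0>0$ such that, up to events of probability $o(n^{-kb})$, our event lies between the two events
\[\{\text{there are exactly $k$ hubs, all }y_i\ge y_0,\text{ and }\Lambda_n>\rho\pm\delta\}.\]
On the event that there are exactly $k$ hubs, the randomly ordered points $(z_i,y_i)$ have density
\[(1+o(1))\,\frac{n^{-kb}}{k!}\prod_{i=1}^k(\beta-1)y_i^{-\beta},\]
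uniformly on $\{\min_iy_i\ge y_0\}$. Given these points, two hubs are joined with probability $\varphi(n^{-\sigma}d_1(z_i,z_j)^d/\kappa(y_i,y_j))$. So the law of the graph on the hubs converges to the law of $A$ used in \eqref{eq:F}. By Lemmas~\ref{lem:mean}(a) and~\ref{lem:F} and dominated convergence, the two events have probabilities $(F(\rho\pm\delta)+o(1))n^{-kb}$. Now let $\delta\downarrow0$. The same computation with a bounded continuous function of $(z_i,y_i)_i$ inserted gives the conditional limit law.
\end{proof}

\section{The cost of a droplet: Proofs of Propositions~\ref{prop:upper} and~\ref{prop:lower}}\label{sec:bounds}

\subsection{The upper bound}

Let $\cT_\eps$ be the set of types at distance at least $\eps/2$ from all plain types. For large $n$, a copy that is $R_0$-close to a type outside $\cT_\eps$ is plain. So, by Lemma~\ref{lem:first}(b), every copy counted by $\Nre$ is $R_0$-close to a type in $\cN_n\cap\cT_\eps$. Put
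\[\Phi_m(t)=I(t)+m\,(1-g(t))_+ .\]
Lemma~\ref{lem:moments}(a) and Markov's inequality give, for $0<\delta\le1$,
\begin{equation}\label{eq:markov}
\PP(N_t>\delta n)\le C_m\,\delta^{-m}\,n^{-\Phi_m(t)} .
\end{equation}
The next lemma is an error bound of the kind introduced by Hoffman \cite{Ho} for linear inequalities. Let $\cO$ be the set of optimal types.

\begin{lem}\label{lem:penalty}
If $\Theta=\infty$, then $\Phi_m\to\infty$ uniformly on $\cT_\eps$ as $m\to\infty$. If $\Theta<\infty$, then $\Phi_m\ge\Theta$ on $\cT_\eps$ for large $m$. If in addition $\cO$ is finite, then $\Phi_m\ge\Theta+c\dist(\cdot,\cO)$ on $\cT_\eps$.
\end{lem}

\begin{proof}
The plain types form a finite union of polytopes. So $\cT_\eps$ is a finite union of compact polytopes on each of which $I$ and $(1-g)_+$ are affine. At an extreme point with $g<1$, the value $\Phi_m$ tends to infinity with $m$. At an extreme point with $g\ge1$, it equals $I\ge\Theta$. This proves the first two claims.

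For large $m$, the extreme points with $\Phi_m=\Theta$ are optimal, and the others have $\Phi_m\ge\Theta+c$. If $\cO$ is finite, no polytope has two optimal extreme points, since the segment between them would be optimal. Write $t$ as a convex combination of the extreme points of its polytope. As $\cT$ has diameter at most one, the total coefficient of those that are not optimal is at least $\dist(t,\cO)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By \eqref{eq:markov},
\[\PP(\Nre>\delta n)\le\sum_{t\in\cN_n\cap\cT_\eps}\PP\big(N_t>\delta n/|\cN_n|\big)\le C\,|\cN_n|^{m+1}\,n^{-\min_{\cT_\eps}\Phi_m}.\]
Now apply Lemma~\ref{lem:penalty}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $t$ be optimal and let $J$ minimise $e_t$. Then $\emptyset\ne J\ne V$ and $e_t(V)-e_t(J)=1$. Put $\tau=B'/L$, with a large constant $B'$. In most cases we construct a type $t'$ with
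\begin{equation}\label{eq:improve}
\|t'-t\|\le C\tau,\qquad e_{t'}(V)-e_{t'}(J)\ge1+c\tau,
\end{equation}
where $c$ and $C$ do not depend on $B'$. As $I$ is Lipschitz, Lemma~\ref{lem:moments}(b) then gives
\[\PP\big(N_H\ge c\,\mathrm e^{cB'}n\big)\ge c\,\mathrm e^{-CB'}n^{-\Theta},\]
which proves the proposition.

If $\sigma=0$, then $\|t\|\le1/2$ by Proposition~\ref{prop:boolean}. So $t'=(1+\tau)t$ satisfies \eqref{eq:improve}, by \eqref{eq:homog}.

Now let $\sigma>0$. Then $\ell$ increases in each argument with slope between $1\wedge\sigma$ and $1\vee\sigma$. To \emph{lift} $J$ means to replace $a_j$ by $1\wedge(a_j+C\tau)$ for all $j\in J$. This affects $e(V)-e(J)$ only through the edges between $J$ and $V\setminus J$. Suppose that the other coordinates are changed by at most $\tau$ and that $J$ is lifted with $C$ large. Then, on each of these edges, the new value of $u-\ell$ is either nonpositive or smaller than the old one by at least $\tau$. In particular $q$ does not increase on them, and the constraints for $\alpha=\infty$ remain valid.
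\smallskip

\emph{Case 1: some component $K$ of $H-J$ has $r:=\min\{u_{vv'}\colon v\in K,\,v'\notin K\}<1$.} Replace $u$ by $u\vee(r+\tau)$ on all pairs with exactly one vertex in $K$, and lift $J$. The new $u$ is the maximum of two ultrametrics, so it is an ultrametric. At each level $s\in[r,r+\tau)$ some class is split, so $M(V)$ increases by at least $\tau$. The value $M(J)$ is unchanged, and all edges leaving $K$ end in $J$. Thus \eqref{eq:improve} holds.
\smallskip

In the remaining cases every component $K$ of $H-J$ has $u$-distance one from its complement. Hence
\begin{equation}\label{eq:split}
1=e(V)-e(J)=\sum_Ke(K)-\sum_{jv\in E:\,j\in J,\,v\notin J}q_{jv}.
\end{equation}

\emph{Case 2: some $q_{jv}$ in \eqref{eq:split} is positive.} Then lifting $J$ gives \eqref{eq:improve}.
\smallskip

\emph{Case 3: some component has $e(K)<1$.} Multiply the restriction of $t$ to $K$ by $1-\tau$, and lift $J$. By \eqref{eq:homog}, $e(K)$ increases by $\tau(1-e(K))$, so \eqref{eq:improve} holds.
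\smallskip

\emph{Case 4: none of the above.} By \eqref{eq:split}, $K=V\setminus J$ is connected, $e(K)=1$, and $\ell\ge1$ on all edges between $J$ and $K$.

We claim that $t$ does not vanish on $K$. If it did, all neighbours of $K$ would lie in $S=\{j\in J\colon a_j=1\}$. Since $t$ is not plain, $S\ne J$, so $S$ is a separator. But then
\[\Theta=I(t)\ge-e_t(S)\ge b|S|>\theta(S)-1,\]
which contradicts Proposition~\ref{prop:var}(b).

Fix $m$. For $i\in[m]$, obtain $t_i$ by multiplying the restriction of $t$ to $K$ by $1-i\tau$ and lifting $J$ with $m\tau$ in place of $\tau$. These types agree on $J$, and $e_{t_i}(V)-e_{t_i}(J)=1$ by \eqref{eq:homog}. Their mutual distances exceed $2R_0/L$ if $B'$ is large. Lemma~\ref{lem:moments}(b) gives $\PP(N_H\ge cmn)\ge c\,\mathrm e^{-CmB'}n^{-\Theta}$, and $m$ is arbitrary.
\end{proof}

\section{The scaling limit of the droplet: Proof of Proposition~\ref{prop:drop}}\label{sec:drop}

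Choose $\eps$ smaller than $\|t\|$ and than every $1-a_v$, for all $t\in\cO$. For fixed $R$ put $N^R=\sum_{t\in\cO}N_t^R$. For large $n$, the copies counted here are distinct, contain no hub and are not local. So $N^R\le\Nre$. A \emph{$t$-seed} is a $J_t$-copy that is $R$-close to $t\in\cO$.

\subsection{Only types near the optimum matter}

\begin{lem}\label{lem:tight}
For every $\delta>0$, $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}n^\Theta\,\PP(\Nre-N^R>\delta n)=0$.
\end{lem}

\begin{proof}
Put $j(t)=L\dist(t,\cO)$. Each copy counted by $\Nre-N^R$ is $R_0$-close to some $t\in\cN_n\cap\cT_\eps$ with $j(t)\ge R-R_0$. At most $C(1+j)^{h^2}$ points of $\cN_n$ have $j(t)\le j$. Hence the numbers $\delta_t=c\,\delta(1+j(t))^{-h^2-2}$ have sum at most $\delta$ if $c$ is small. By \eqref{eq:markov} and Lemma~\ref{lem:penalty},
\[n^\Theta\,\PP(\Nre-N^R>\delta n)\le\sum_{t\colon j(t)\ge R-R_0}C\delta_t^{-m}\,\mathrm e^{-cj(t)}\le C_\delta\,\mathrm e^{-cR/2}.\qedhere\]
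\end{proof}

\subsection{There is only one droplet}

For a $t$-seed $\boldsymbol\xi$, let $X_t(\boldsymbol\xi)$ be the number of its extensions to copies that are $R$-close to $t$. Let $n\Gamma_{t,n}(\boldsymbol\xi)$ be the integral in Lemma~\ref{lem:first}(a) with $J=J_t$ and $J'=V$. Then $\Gamma_{t,n}\le C$, because $g(t)=1$. Call a set $Q$ of vertices of $G_n$ a \emph{droplet} if it is the vertex set of a seed. Let $\Gamma_n(Q)$ be the sum of $\Gamma_{t,n}(\boldsymbol\xi)$ over all $t\in\cO$ and all $t$-seeds $\boldsymbol\xi$ with vertex set $Q$.

\begin{lem}\label{lem:one}
Fix $R$ and $\delta>0$. The expected number of seeds is $O(n^{-\Theta})$. Each of the following has expectation $o(n^{-\Theta})$:
\begin{enumerate}
\item the number of pairs of distinct droplets;
\item the number of pairs consisting of a droplet and a hub;
\item the number of $t$-seeds, $t\in\cO$, with $|X_t/n-\Gamma_{t,n}|>\delta$.
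\end{enumerate}
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:first}(a), as $e_t(J_t)=-\Theta$.

In (a), one of the two seeds, say a $t$-seed, has a vertex outside the other. Its shared vertices form a set $J\subsetneq J_t$. Integrating it out gives a factor $Cn^{e_t(J_t)-e_t(J)}$, which tends to zero because $J_t$ is the unique minimiser.

In (b), the hub is not a vertex of the seed. So it contributes the factor $n^{-b+(1+b)\eps}=o(1)$.

For (c), apply the Mecke formula to the seed. The variable $X_t$ does not involve the edges within the seed, and it has mean $n\Gamma_{t,n}$. Pairs of extensions that share no vertex outside the seed contribute exactly $(n\Gamma_{t,n})^2$ to its second moment. In any other pair, the shared vertices of the second extension form a set $J\supsetneq J_t$. These pairs contribute at most
\[Cn\max_{J\supsetneq J_t}n^{e_t(V)-e_t(J)}=o(n^2),\]
uniformly in the seed. Chebyshev's inequality and the first claim give (c).
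\end{proof}

\subsection{Convergence of the size of the droplet}

\begin{lem}\label{lem:limit}
For fixed $R$, the measures $n^\Theta\,\EE\sum_Q\delta_{\Gamma_n(Q)}$, summed over the droplets $Q$, converge weakly to a finite measure $\Xi_R$ on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $f$ be bounded and continuous, and let $s(Q)$ be the number of seeds with vertex set $Q$. It suffices to prove, for each $t\in\cO$, the convergence of
\begin{equation}\label{eq:seedsum}
n^\Theta\,\EE\sum_{t\text{-seeds}}f(\Gamma_n(Q))/s(Q),
\end{equation}
where $Q$ is the vertex set of the seed. By the Mecke formula, this is an integral over $J_t$-tuples and a sum over the graph $A\supseteq E(J_t)$ that they span in $G_n$.

Order $V$ with $J_t$ first, and define parents as in Section~\ref{sec:types}. Substitute
\[w_v=n^{a_v}y_v,\qquad x_v=x_{v^-}+n^{r_v/d}z_v,\]
with $z_v\in\R^d$ if $r_v<1$ and $z_v\in\T_1^d$ if $r_v=1$. The first position integrates out to a factor $n$. On $R$-close tuples, the $z_v$ are bounded and $\mathrm e^{-R}\le y_v\le\mathrm e^R$, since $a_v<1$. The substitution produces the factor $n^{M(J_t)-(\beta-1)\sum_{J_t}a_v}$ for the seed, and the corresponding factor for its extensions.

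By \eqref{eq:path}, $n^{-u_{vv'}/d}d_n(x_v,x_{v'})$ converges to the length of a nonempty signed sum of the $z$'s. The sum is over those edges of the tree path that have $r=u_{vv'}$, and the length is taken on the torus if $u_{vv'}=1$. This limit takes any given value only on a null set. Also $n^{-\ell_{vv'}}\kappa(w_v,w_{v'})$ converges, with $\ell$ now defined for all pairs. The limit is $\kappa(y_v,y_{v'})$ if $a_v=a_{v'}$, and $y_vy_{v'}^\sigma$ if $a_v>a_{v'}$.

By Assumption~A, the following therefore converge almost everywhere: the indicator of $R$-closeness, all connection probabilities, and the quantities $n^{q_{vv'}}p(\xi_v,\xi_{v'})$ for $vv'\in E$. The last are bounded on $R$-close tuples. So, for each $A$, the probability of $A$ times $n^{\sum_{E(J_t)}q}$ converges boundedly, and the powers of $n$ in \eqref{eq:seedsum} cancel. By Fubini's theorem and dominated convergence, $\Gamma_{t,n}$ converges for almost all coordinates of the seed.

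For large $n$, the seeds with vertex set $Q$ correspond to the types $t'\in\cO$ and the bijections $J_{t'}\to J_t$ that carry the restriction of $t'$ to that of $t$ and map $E(J_{t'})$ into $A$. Thus $s(Q)$ depends only on $A$. For each such bijection, we keep the tree on $J_t$ and extend it according to $t'$. The argument above then shows that $\Gamma_{t',n}$ converges almost everywhere. So $\Gamma_n(Q)$ does too, and dominated convergence applies to \eqref{eq:seedsum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
Put $D_R(\rho)=\Xi_R((\rho,\infty))$. The variable $N^R$ is the sum of $X_t$ over all seeds, and each droplet carries a bounded number of seeds. Lemmas~\ref{lem:one} and~\ref{lem:limit} therefore give
\[n^\Theta\,\PP(N^R\ge\rho n)\to D_R(\rho)\]
at the continuity points of $D_R$. Since $N^R$ increases with $R$, so does $D_R$. Let $D$ be its limit as $R\to\infty$ through the integers. We have
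\[\PP(N^R\ge\rho n)\le\PP(\Nre\ge\rho n)\le\PP(N^R\ge(\rho-\delta)n)+\PP(\Nre-N^R>\delta n).\]
By Lemma~\ref{lem:tight}, $D$ is finite, and $n^\Theta\PP(\Nre\ge\rho n)\to D(\rho)$ at its continuity points.

Now let $\sigma=0$. By Proposition~\ref{prop:boolean}, the optimal types are the $t_S$ with $\theta(S)=\theta_H$. Those with $|S|=s$ share the value $\omega=(1+bs)/\theta_H$. In the proof of Lemma~\ref{lem:limit}, the weights and the $d$th powers of the distances in a droplet of size $s$ are then all rescaled by $n^{1/\omega}$. The limit of $\Gamma_n(Q)$ is $\Gamma_s$ with all variables restricted to the limiting $R$-close region, and these restrictions increase to $\Gamma_s$ as $R\to\infty$. Each droplet has $s!$ orderings. By monotone convergence, $D(\rho)$ is given by \eqref{eq:DH} with $\PP(\Gamma_s>\rho)$ in place of $\PP(\Gamma_s>1)$.

The map $(z_i,y_i)_i\mapsto(\lambda^{1/d}z_i,\lambda y_i)_i$ preserves the law of $A$. It multiplies $\Gamma_s$ by $\lambda^\omega$, and the measure in \eqref{eq:DH} by $\lambda^{-(1+bs)}=\lambda^{-\omega\theta_H}$. Hence $D(\rho)=D_H\rho^{-\theta_H}$, which completes (a).

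For (b), suppose that $\Nre>\delta n$ and $\Nre-N^R\le\delta n$. Then $N^R>0$, so a droplet exists. By Lemma~\ref{lem:one}, outside an event of probability $o(n^{-\Theta})$ it is the only droplet and there is no hub. Every copy counted by $N^R$ then contains it. The assertion of (b) does not involve $R$, so Lemma~\ref{lem:tight} shows that it fails with probability $o(n^{-\Theta})$.
\end{proof}

\subsection*{Concluding remarks on the two phases}

The two condensates leave different traces. Under the hypotheses of Theorem~\ref{thm:cond}(a), the hubs have weights of order $n$ and reach a positive proportion of the graph, as in \cite{HHKMM}. Under those of Theorem~\ref{thm:cond}(b) there is no hub. Propositions~\ref{prop:hubs}(a) and~\ref{prop:upper}, applied to a clique, then show that every clique count of finite intensity keeps its typical density under the conditioning. In particular, an excess of four-cycles in a Boolean model does not change the density of edges or of triangles.

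The size of the excess also behaves differently. In the hub phase it is confined to $[\rho,\rho_k]$ in the limit. In the droplet phase of a Boolean model, Theorem~\ref{thm:boolean} shows that the conditional law of $(N_H/n-\mu_H)/\rho$ converges to the Pareto law with tail index $\theta_H$.

\end{document}
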